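\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tp}{\mathrm{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Incompressible elastic equations]{A short proof of local well-posedness for incompressible neo-Hookean elastic equations in almost critical Sobolev spaces}
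\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H. Zhang proved that the incompressible neo-Hookean equations are locally well-posed in $H^{s+1}(\R^n)\times H^s(\R^n)$, $n=2,3$, when $s>\frac{n+1}{2}$, and when $s>\frac n2$ if the data are small. We obtain both results from one contraction argument, which also allows large data for every $s>\frac n2$. The proof uses neither an estimate for the pressure nor Eulerian coordinates. It rests on a div-curl formulation and on one product estimate, which we prove by the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}
We give a short, self-contained treatment of the low regularity local theory for incompressible neo-Hookean materials in dimensions $n=2,3$. We begin with the equations.

\subsection{The motion in Lagrangian settings}
Let $x=y+U(t,y)$ be the position at time $t$ of the particle with label $y\in\R^n$. Write $F=I+\nabla U$ and $\Box=\partial_t^2-\Delta$, with spatial derivatives taken in $y$. The momentum equation is $\Box U+\nabla_xp=0$. Multiplying it by $F^\tp$ and adding the incompressibility constraint, we get
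\begin{equation}\label{sys}
F^\tp\Box U+\nabla p=0,\qquad \det F=1.
\end{equation}
We prescribe
\begin{equation}\label{data}
(U,\partial_tU)|_{t=0}=(U_0,v_0),\qquad \rho:=\|U_0\|_{H^{s+1}}+\|v_0\|_{H^s}<\infty .
\end{equation}
The constraint and its time derivative force
\begin{equation}\label{comp}
\det(I+\nabla U_0)=1,\qquad \cof(I+\nabla U_0):\nabla v_0=0,
\end{equation}
so initial data are always understood to satisfy \eqref{comp}. The system is invariant under
\begin{equation}\label{scale}
U(t,y)\mapsto\lambda U(t/\lambda,y/\lambda),
\end{equation}
for which the critical exponent is $s=\frac n2$.

\subsection{The dynamics in Euler settings}
As functions of $(t,x)$, the velocity $v=\partial_tU$ and the matrix $F$ solve
\[
(\partial_t+v\cdot\nabla_x)v+\nabla_xp=\dv_x(FF^\tp),\qquad (\partial_t+v\cdot\nabla_x)F=(\nabla_xv)F,\qquad \dv_xv=0.
\]
Without the elastic stress $FF^\tp$, the first and last equations are the incompressible Euler equations. We record this form only for comparison.

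\subsection{Previous results}
The Euler equations are locally well-posed in $H^s$ for $s>\frac n2+1$ (Kato--Ponce \cite{KP}) and ill-posed for $s=\frac n2+1$ (Bourgain--Li \cite{BL}). The elastic system behaves better, because it disperses. Small, smooth, localized data give global solutions, by Ebin \cite{Eb} and Sideris--Thomases \cite{ST} in 3D, and by Lei \cite{Lei} and Wang \cite{Wa} in 2D. For rough data, Andersson and Kapitanski \cite{AK} constructed solutions for $s>s_0(n)$, where
\begin{equation}\label{s0}
s_0(2)=\tfrac74,\qquad s_0(3)=2,
\end{equation}
under additional assumptions on the vorticities.

H. Zhang \cite{Z} discovered the null form $Q_0(f,g)=\partial_tf\,\partial_tg-\nabla f\cdot\nabla g$ in the equation for $\Delta_xp$. This led to local well-posedness for $s>\frac{n+1}2$, and for $s>\frac n2$ with small data. There are three separate arguments in \cite{Z}. For large data, the pressure is estimated by passing to Eulerian coordinates and back. For small data, $\Delta_x$ is compared with $\Delta_y$ in wave-Sobolev spaces. For $s>s_0(n)$, Strichartz estimates are combined with a bootstrap. The first two arguments quote the null form estimates developed for wave maps \cite{KM,KS1,KS2,FK}. Giardi \cite{Gi} has since adapted this approach to ideal magnetohydrodynamics.

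The work closest to our method is that of Z. Zhang and Y. Zhou \cite{ZZ}. They remove the pressure with the Leray projection and read the gradient part of $U$ from the constraint; see \cite{Eb,Lei} for earlier uses of the curl equation. For small data this reduces the problem to two product estimates. They take these from the $U^2$ theory of Candy--Herr \cite{CH}, and obtain global solutions for small data in the critical Besov space. They do not treat large data.

We use the splitting of \cite{ZZ}, written as the single equation
\[
\cE(U):=\PP(F^\tp\Box U)+\Box\nabla\Delta^{-1}(\det F-1)=0,
\]
where $\PP$ is the Leray projection. The map $\cE$ is polynomial and its derivative at zero is $\Box$. So the small data theorem follows at once from the product estimate, Lemma \ref{product}. That estimate goes back to Klainerman--Machedon and Klainerman--Selberg \cite{KM,KS1,KS2}, and we prove its two cases together in about a page.

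Scaling cannot make large data small, because it preserves $\|\nabla U_0\|_{L^\infty}$. It does bring $F$ close to a slowly varying matrix $a(y)$. There the derivative of $\cE$ is close to $L\Box$, where $L$ is a time-independent operator of order zero which can be inverted by $L^2$ methods. The same contraction therefore applies, with no loss of regularity.

\subsection{Statement of the results}
The space $X^1_T$ is defined in Section \ref{notation}. It is the restriction to $(0,T)\times\R^n$ of the solution space of \cite{Z}, and it embeds in $C([0,T];H^{s+1})\cap C^1([0,T];H^s)$. A \emph{solution} is a function $U\in X^1_T$ which satisfies \eqref{sys} for some distribution $p$.

The first theorem concerns data of any size.

\begin{theorem}\label{large}
Let $n=2,3$, $s>\frac n2$ and $R>0$. There is $T=T(n,s,R)>0$ such that, whenever $\rho\le R$, the problem \eqref{sys}--\eqref{data} has exactly one solution $U\in X^1_T$. The map $(U_0,v_0)\mapsto U\in X^1_T$ is Lipschitz on this set of data, and
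\begin{equation}\label{energy}
\|U\|_{L^\infty_{[0,T]}H^{s+1}}+\|\partial_tU\|_{L^\infty_{[0,T]}H^{s}}\le C\big(\|U_0\|_{H^{s+1}}+\|v_0\|_{H^s}\big),
\end{equation}
where $C$ depends only on $n$ and $s$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{Z} and the well-posedness part of \cite[Theorem 1.3]{Z}. To our knowledge, the range $\frac n2<s\le\frac{n+1}2$ is new for large data.
\end{remark}

The second theorem is \cite[Theorem 1.2]{Z}.

\begin{theorem}\label{small}
Let $n=2,3$ and $s>\frac n2$. There is $\eta=\eta(n,s)>0$ such that for $R\le\eta$ the conclusions of Theorem \ref{large} hold with $T=1$.
\end{theorem}

The rest of \cite[Theorem 1.3]{Z} follows from the same construction.

\begin{theorem}\label{stri}
Let $s>s_0(n)$, and put $q=4$ if $n=2$ and $q=2$ if $n=3$. After decreasing $T=T(n,s,R)$, the solution in Theorem \ref{large} also satisfies
\[
\|(\nabla_{t,y}F,\nabla_{t,y}v)\|_{L^q_{[0,T]}L^\infty}\le C(n,s)\big(\|U_0\|_{H^{s+1}}+\|v_0\|_{H^s}\big).
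\]
\end{theorem}

\begin{remark}
The proofs of Theorems \ref{large} and \ref{small} use only textbook analysis. For Theorem \ref{stri} we also quote the Strichartz estimate for free waves.
\end{remark}

\subsection{Notations}\label{notation}
We write $(\nabla h)_{ij}=\partial_jh^i$, $\curl h=\nabla h-(\nabla h)^\tp$, $A:B=\tr(A^\tp B)$ and $\jp{\cdot}=1+|\cdot|$. The cofactor matrix $\cof A$ is a polynomial in $A$, equal to $(\det A)A^{-\tp}$ when $A$ is invertible. We set $D=(-\Delta)^{1/2}$, $\QQ=\nabla\Delta^{-1}\dv$ and $\PP=1-\QQ$. The Fourier transforms in $y$ and in $(t,y)$ are $\hat u$ and $\tilde u$.

Fix $s>\frac n2$ and any $\theta=\theta(n,s)$ with
\begin{equation}\label{theta}
\tfrac12<\theta<\min\{1,\,s-\tfrac{n-1}2\}.
\end{equation}
For $\zeta=(\tau,\xi)\in\R^{1+n}$ put
\begin{gather*}
w=1+|\tau|+|\xi|,\qquad d=1+\big||\tau|-|\xi|\big|,\qquad \ell=\jp{\xi},\\
m_X=\ell^{s-1}w\,d^{\theta},\qquad m_N=\ell^{s-1}d^{\theta-1}.
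\end{gather*}
The spaces $X$ and $N$ have the norms $\|m_X\tilde u\|_{L^2}$ and $\|m_N\tilde u\|_{L^2}$. These correspond to $|u|_{s,\theta}$ and $\|u\|_{s-1,\theta-1}$ in \cite{Z}. Section 2 and the existence proof are also valid, word for word, with $\ell=w$. We use this variant only for Theorem \ref{stri}.

For $0<T\le1$, let $X_T$ and $N_T$ be the spaces of restrictions to $(0,T)\times\R^n$, with the quotient norms. Bounded Fourier multipliers in $y$ act on all four spaces. If $Y$ is one of them, we define $Y^1$ by
\[
\|h\|_{Y^1}=\varepsilon\|h\|_Y+\|\nabla h\|_Y\approx\|(\varepsilon+D)h\|_Y .
\]
The parameter $\varepsilon\in(0,1]$ affects the norm but not the space. The last expression shows that $X_T^1$ and $N_T^1$ are the restrictions of $X^1$ and $N^1$, with uniformly equivalent norms.

For a bounded continuous function $A$ on $(0,T)\times\R^n$, let $\|A\|_\cM$ be the least $C$ such that
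\[
\|Af\|_{X_T}\le C\|f\|_{X_T},\qquad \|Af\|_{N_T}\le C\|f\|_{N_T}\qquad\text{for all } f\in X_T.
\]
If this is finite, multiplication by $A$ extends to $N_T$ by density. Clearly $\|AB\|_\cM\le\|A\|_\cM\|B\|_\cM$.

Constants in $\lesssim$ depend on $n,s,\theta$ and on any displayed subscript. \emph{They never depend on $T$ or $\varepsilon$.}

\subsection{Organization of the paper}
Section 2 contains the reformulation, three lemmas and the contraction argument. The theorems are deduced in Section 3.

\section{Preliminaries}

\subsection{Reformulation of system \eqref{sys}}\label{reform}
The products in this subsection are well defined by Lemma \ref{product} below. For $U_1,U_2\in X^1_T$ and $F_i=I+\nabla U_i$, put
\[
B(U_1,U_2)=\int_0^1\cof\big(\sigma F_1+(1-\sigma)F_2\big)\dd\sigma .
\]
The rows of this matrix are divergence-free by Piola's identity. Since $\cof$ is the derivative of $\det$,
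\[
\det F_1-\det F_2=B(U_1,U_2):\nabla(U_1-U_2)=\dv\big(B(U_1,U_2)^\tp(U_1-U_2)\big).
\]
Hence $\cD(U):=\QQ(B(U,0)^\tp U)$ gives a meaning to $\nabla\Delta^{-1}(\det F-1)$, and
\begin{equation}\label{Ddiff}
\cD(U_1)-\cD(U_2)=\QQ\big(B(U_1,U_2)^\tp(U_1-U_2)\big).
\end{equation}
For data satisfying \eqref{comp}, system \eqref{sys} is equivalent to
\begin{equation}\label{E}
\cE(U)=\PP(F^\tp\Box U)+\Box\cD(U)=0.
\end{equation}
Indeed, applying $\PP$ and $\QQ$ shows that \eqref{E} holds exactly when both terms vanish. The first vanishes exactly when $F^\tp\Box U$ is a gradient. The second vanishes exactly when $\det F-1$ is a free wave. By \eqref{comp} this wave has zero data, so it is zero.

\subsection{Useful lemmas}
Each of $\ell,w,d$ is even, at least $1$, and $1$-Lipschitz for the norm $|\tau|+|\xi|$. Therefore
\begin{equation}\label{peetre}
w(\zeta')^{-s-1}\le\frac{m(\zeta+\zeta')}{m(\zeta)}\le w(\zeta')^{s+1},\qquad m=m_X,\ m_N.
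\end{equation}
In particular,
\begin{equation}\label{plane}
\|e^{i(t\tau+y\cdot\xi)}\|_\cM\le w(\tau,\xi)^{s+1}.
\end{equation}
Fix $\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$. Applying Fourier inversion to $\chi\phi$, we see that every smooth function $\phi(t)$ lies in $\cM$, with norm controlled by finitely many of its derivatives on the support of $\chi$.

The first lemma is the standard linear theory; compare \cite{KS2}.

\begin{lemma}\label{linear}
The space $X_T$ embeds in $C([0,T];H^s)\cap C^1([0,T];H^{s-1})$, and $\Box:X_T\to N_T$ is bounded. For $f\in N_T$ and $(u_0,u_1)\in H^s\times H^{s-1}$, there is a unique $u\in X_T$ with $\Box u=f$ and data $(u_0,u_1)$, and
\begin{equation}\label{lin1}
\|u\|_{X_T}\lesssim\|u_0\|_{H^s}+\|u_1\|_{H^{s-1}}+\|f\|_{N_T}.
\end{equation}
If the data vanish we write $u=\Box^{-1}f$, and then
\begin{equation}\label{lin2}
\|u(t)\|_{H^s}+\|\partial_tu(t)\|_{H^{s-1}}\lesssim t^{\theta-\frac12}\|f\|_{N_T},\qquad 0\le t\le T.
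\end{equation}
\end{lemma}

\begin{proof}
The embedding follows from Cauchy--Schwarz in $\tau$, as $2\theta>1$. The bound for $\Box$ follows from $m_X=wd\,m_N$. Uniqueness is clear after a Fourier transform in $y$.

By \eqref{peetre}, $m_X\lesssim\jp{\xi}^s\jp{\tau\mp|\xi|}^{s+1}$. Thus $\|\chi(t)e^{\pm itD}g\|_X\lesssim\|g\|_{H^s}$. Moreover, the functions $\chi(t)\sin(t|\xi|)/|\xi|$, $|\xi|\le1$, are bounded in $\mathcal S(\R)$. This proves \eqref{lin1} for $f=0$.

The symbol of $\Box_1=(\partial_t+1)^2-\Delta$ is $(1+i\tau-i|\xi|)(1+i\tau+i|\xi|)$, whose modulus is comparable to $wd$. So $\Box_1:X\to N$ is an isomorphism. Extend $f$ to $N$. Then $e^t\Box_1^{-1}(\chi e^{-t}f)$ solves $\Box u=f$ on $(0,T)$ and has norm $\lesssim\|f\|_N$ in $X_T$. Correcting its data by a free wave gives \eqref{lin1}.

Finally, for Schwartz $f$, Cauchy--Schwarz gives
\[
\Big|\int_0^te^{\pm it'|\xi|}\hat f(t',\xi)\dd t'\Big|\lesssim\int\min\Big\{t,\frac1{|\tau\pm|\xi||}\Big\}|\tilde f|\dd\tau\lesssim t^{\theta-\frac12}\|d^{\theta-1}\tilde f\|_{L^2_\tau}.
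\]
By Duhamel's formula this bounds $\|\nabla_{t,y}u(t)\|_{H^{s-1}}$, and integration in $t$ bounds $\|u(t)\|_{L^2}$. Now \eqref{lin2} follows by density.
\end{proof}

The next lemma contains the null structure, since $2Q_0(f,g)=\Box(fg)-f\Box g-g\Box f$. Its proof uses two standard devices, localization to cubes and integration over ellipsoids and hyperboloids; see \cite{FK,Tao}.

\begin{lemma}\label{product}
For $Y=X$ and $Y=N$ we have $\|uf\|_Y\lesssim\|u\|_X\|f\|_Y$. Consequently $\|u\|_\cM\lesssim\|u\|_{X_T}$.
\end{lemma}

\begin{proof}
By duality, we must prove for $f_i\ge0$ that
\begin{equation}\label{tri}
\int_{\zeta_1+\zeta_2+\zeta_3=0}\cK\prod_{i=1}^3f_i(\zeta_i)\lesssim\prod_{i=1}^3\|f_i\|_{L^2},\qquad \cK=\frac{m_Y(\zeta_3)}{m_X(\zeta_1)m_Y(\zeta_2)} .
\end{equation}
A subscript $i$ denotes evaluation at $\zeta_i$. Let $w_*=\min_iw_i$ and $\mu=\min_i\jp{\xi_i}\le w_*$. Put
\[
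(j,k,\beta)=\Big(2,3,\frac{w_3}{w_1w_2}\Big)\ \text{ if }Y=X,\qquad (j,k,\beta)=\Big(3,2,\frac1{w_1}\Big)\ \text{ if }Y=N.
\]
We have $\ell_3\le\ell_1+\ell_2$, $w_3\le w_1+w_2$, $s>1$ and $0<1-\theta<\theta$. So in both cases
\begin{equation}\label{K}
\cK\lesssim\mu^{1-s}\beta\,d_1^{-\theta}\Big(1+\frac{d_k}{d_j}\Big)^\theta,\qquad \beta\le\frac2{w_*},\qquad \beta^2\,\frac{w_1w_j}{w_k}=\frac{w_3}{w_1w_2}\le\frac2{w_*}.
\end{equation}

\emph{Case 1: $d_k\le2(d_1+d_j)$.} Here $\cK\lesssim\mu^{-s}(d_1^{-\theta}+d_j^{-\theta})$. It suffices to treat the kernels $\jp{\xi_i}^{-s}d_l^{-\theta}$ with $i,l\in\{1,2,3\}$. Let $g_i=\|f_i\|_{L^2_\tau}$. Apply Young's inequality first in $\tau$ and then in $\xi$, using
\[
\|d^{-\theta}f_l\|_{L^1_\tau}\lesssim g_l,\qquad \|\jp{\xi}^{-s}g_i\|_{L^1}\lesssim\|g_i\|_{L^2}.
\]
This gives \eqref{tri}.

\emph{Case 2: $d_k>2(d_1+d_j)$.} Fix the signs $e_1,e_j$ of $\tau_1,\tau_j$, and set
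\[
\omega_i=e_i\frac{\xi_i}{|\xi_i|},\qquad \varphi=e_1|\xi_1|+e_j|\xi_j|.
\]
Since $|\tau_k+\varphi|\le d_1+d_j-2$, we have $\big||\varphi|-|\xi_k|\big|\ge d_k/2$ and $|\varphi|+|\xi_k|\ge w_k/2$. Hence
\[
\tfrac14w_kd_k\le\big|\varphi^2-|\xi_k|^2\big|=|\xi_1||\xi_j||\omega_1-\omega_j|^2 .
\]
Also $d_k\le2w_*$, because $d_k$ is at most each of $w_k$, $d_j+w_1$ and $d_1+w_j$. Together with \eqref{K}, these two facts give
\[
\beta d_k^\theta\lesssim w_*^{\theta-\frac12}\,\beta\Big(\frac{w_1w_j}{w_k}\Big)^{\frac12}|\omega_1-\omega_j|\lesssim w_*^{\theta-1}|\omega_1-\omega_j|.
\]
As $\theta<1$, we conclude that
\begin{equation}\label{K2}
\cK\lesssim\mu^{\theta-s}\cK_0,\qquad \cK_0=\frac{|\omega_1-\omega_j|}{\jp{\tau_1-e_1|\xi_1|}^{\theta}\jp{\tau_j-e_j|\xi_j|}^{\theta}} .
\end{equation}

Consider the region $\nu\le\mu<2\nu$, where $\nu\ge1$ is dyadic, and tile $\R^n$ by cubes of side $\nu$. The smallest $\xi_i$ lies in one of $O(1)$ cubes, and the cubes containing the other two determine each other up to $O(1)$ choices. By Cauchy--Schwarz over the cubes, we may assume that $\xi_1$ lies in a single cube $\Omega$. By Cauchy--Schwarz in $\zeta_1$, the squared norm of the trilinear form with kernel $\cK_0$ is then at most the essential supremum over $\zeta_k$ of
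\[
\int_\Omega\int_\R\cK_0^2\dd\tau_1\dd\xi_1=\int_\Omega|\nabla\varphi|^2\,\Psi(\tau_k+\varphi)\dd\xi_1,\qquad \Psi=\jp{\cdot}^{-2\theta}*\jp{\cdot}^{-2\theta}\in L^1(\R).
\]
Here $\xi_j=-\xi_k-\xi_1$, so that $\varphi$ is a function of $\xi_1$ with $\nabla\varphi=\omega_1-\omega_j$. Since $|\nabla\varphi|\le2$, the coarea formula bounds this integral by
\[
2\int_\R\Psi(\tau_k+c)\,\mathcal H^{n-1}\big(\Omega\cap\{\varphi=c\}\big)\dd c.
\]
For $|c|\ne|\xi_k|$, a nonempty level set is an ellipsoid, one sheet of a two-sheeted hyperboloid, or a hyperplane. In each case it bounds a convex set, so its area inside $\Omega$ is at most that of $\partial\Omega$. The integral is therefore $O(\nu^{n-1})$.

By \eqref{K2}, this region contributes $O(\nu^{\theta-s+\frac{n-1}2})$ to the constant in \eqref{tri}. The sum over $\nu$ converges by \eqref{theta}.
\end{proof}

The last lemma says that no derivative falls on the coefficients.

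\begin{lemma}\label{divcurl}
Let $A,B$ be matrices with entries in $\cM$. Suppose that the rows of $A$ are curl-free and the rows of $B$ are divergence-free. Then, for $Y=X_T$ and $Y=N_T$,
\[
\|\PP(A^\tp h)\|_{Y^1}\lesssim\|A\|_\cM\|h\|_{Y^1},\qquad \|\QQ(B^\tp h)\|_{Y^1}\lesssim\|B\|_\cM\|h\|_{Y^1}.
\]
\end{lemma}

\begin{proof}
For Schwartz $h$, and hence by density for $h\in Y^1$,
\begin{equation}\label{dc}
\curl(A^\tp h)=A^\tp\nabla h-(A^\tp\nabla h)^\tp,\qquad \dv(B^\tp h)=B:\nabla h.
\end{equation}
It remains to note that $\nabla\PP$ and $\nabla\QQ$ are bounded Fourier multipliers composed with $\curl$ and $\dv$, respectively.
\end{proof}

By the three lemmas, $\cE$ maps $X^1_T$ into $N^1_T$.

\subsection{Some propositions}
We shall freeze $F$ at a time-independent matrix $a=I+\nabla\psi$. Here $\psi\in L^2(\R^n;\R^n)$ has Fourier support in $|\xi|\le1$, and
\begin{equation}\label{Ha}
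\det a\ge\tfrac12,\qquad \|\widehat{\nabla\psi}\|_{L^1}\le K,\qquad \big\||\xi|\widehat{\nabla\psi}\big\|_{L^1}\le\delta\le1 .
\end{equation}
Put $b=\cof a$ and
\[
Lh=\PP(a^\tp h)+\QQ(b^\tp h).
\]
For small data we shall take $a=I$. Then $L$ is the identity, and the next proposition is not needed.

\begin{proposition}\label{inverse}
If $\delta$ is small in terms of $K$, then $L$ is invertible on $N^1_T$ and $\|L^{-1}\|\lesssim_K1$.
\end{proposition}

\begin{proof}
Let $J=\det a$. With $g=a^\tp h$ we have $Lh=\PP g+\QQ(Ag)$, where $A=Ja^{-1}a^{-\tp}$ is bounded, symmetric and uniformly positive. This operator is triangular for the splitting $L^2=\PP L^2\oplus\QQ L^2$, and $\QQ A\QQ$ is coercive on $\QQ L^2$. So $L$ is invertible on $L^2(\R^n)$, with $\|L^{-1}\|\lesssim_K1$. As $a$ and $b$ are Lipschitz, difference quotients show that $L^{-1}$ preserves $H^1$.

Next we claim that $\|\nabla h\|_{L^2}\lesssim_K\|\nabla Lh\|_{L^2}$ for $h\in H^1$. Put $S=(\nabla h)a^{-1}$, so that $S_{ij}=\mathsf D_jh^i$ with $\mathsf D_j=\sum_l(a^{-1})_{lj}\partial_l$. The fields $\mathsf D_j$ commute, being the partial derivatives in the local coordinates $y+\psi(y)$. By Piola's identity they are skew-symmetric for the measure $J\dd y$. Two integrations by parts and density give $\int J\tr(S^2)=\int J(\tr S)^2$, that is,
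\[
\int J|S|^2\dd y=\int J\Big(\tfrac12|S-S^\tp|^2+(\tr S)^2\Big)\dd y .
\]
By \eqref{dc}, $\curl Lh=a^\tp(S-S^\tp)a$ and $\dv Lh=J\tr S$. The claim follows.

Thus $L$ has an inverse of norm $\lesssim_K1$ on the space $H$ with norm $\varepsilon\|h\|_{L^2(\R^{1+n})}+\|\nabla h\|_{L^2(\R^{1+n})}$. The Fourier multiplier $M$ with symbol $m_N$ identifies $N^1$ with $H$. By \eqref{peetre},
\[
\Big|\frac{m_N(\tau,\xi+\xi')}{m_N(\tau,\xi)}-1\Big|\lesssim|\xi'|\qquad\text{for }|\xi'|\le1.
\]
Writing $\nabla\psi$ as a superposition of plane waves, we get $\|MaM^{-1}-a\|_{L^2\to L^2}\lesssim\delta$. Since $b$ is a polynomial in $a$, also $\|MbM^{-1}-b\|_{L^2\to L^2}\lesssim_K\delta$. Using \eqref{dc} for the gradient, we obtain
\[
\|MLM^{-1}-L\|_{H\to H}\lesssim_K\delta .
\]
A Neumann series now inverts $MLM^{-1}$ on $H$, and hence $L$ on $N^1$.

Finally, $L$ commutes with multiplication by test functions of $t$, and so does $L^{-1}$. Both therefore preserve the subspace of functions vanishing for $0<t<T$, and they pass to the quotient $N^1_T$.
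\end{proof}

We now solve \eqref{E} by Newton's method, with the derivative frozen at $L\Box$.

\begin{proposition}\label{contr}
For every $K$ there are $r,\delta_0,C_K>0$, independent of $T$ and $\varepsilon$, with the following property. Let $a$ satisfy \eqref{Ha} with $\delta\le\delta_0$, and let $Z\in X_T^1$ be a free wave such that
\begin{equation}\label{HZ}
\|I+\nabla Z-a\|_\cM\le\delta,\qquad \|\cE(Z)\|_{N^1_T}\le\delta .
\end{equation}
Then $\cE$ has a zero $U$ with the same Cauchy data as $Z$, and
\begin{equation}\label{close}
\|U-Z\|_{X^1_T}\le C_K\delta\le r/2.
\end{equation}
If $U'$ is any zero of $\cE$ with $\|U'-Z\|_{X^1_T}\le r$, and $Z'$ is the free wave with the data of $U'$, then
\begin{equation}\label{lip}
\|U-U'\|_{X^1_T}\le2\|Z-Z'\|_{X^1_T}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta\le r\le1$, and let $\mathcal B$ be the closed ball of radius $r$ about $Z$ in $X^1_T$. For $U_1,U_2\in\mathcal B$ put $V=U_1-U_2$ and $B=B(U_1,U_2)$. By \eqref{Ddiff},
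\begin{equation}\label{main}
\begin{split}
\cE(U_1)-\cE(U_2)-L\Box V={}&\PP\big((F_1-a)^\tp\Box V\big)+\PP\big((\nabla V)^\tp\Box U_2\big)\\
&+\Box\QQ\big((B-b)^\tp V\big)-\QQ\Big((\Delta b)^\tp V+2\sum_l(\partial_lb)^\tp\partial_lV\Big).
\end{split}
\end{equation}
By \eqref{plane} and \eqref{Ha}, $\|a\|_\cM\lesssim_K1$ and $\|\nabla a\|_\cM+\|\nabla^2a\|_\cM\lesssim\delta$. Since $\cM$ is an algebra, \eqref{HZ} and Lemma \ref{product} give
\[
\|F_1-a\|_\cM+\|B-b\|_\cM+\|\nabla b\|_\cM+\|\Delta b\|_\cM\lesssim_Kr .
\]
We also have $\|\Box U_2\|_{N^1_T}=\|\Box(U_2-Z)\|_{N^1_T}\lesssim r$ and
\[
\|\nabla V\|_\cM+\|(V,\nabla V,\Box V)\|_{N^1_T}\lesssim\|V\|_{X^1_T}.
\]
Lemma \ref{divcurl} applies to every term on the right of \eqref{main}, and yields
\begin{equation}\label{main2}
\|\cE(U_1)-\cE(U_2)-L\Box V\|_{N^1_T}\lesssim_Kr\|V\|_{X^1_T}.
\end{equation}

Define
\[
\Phi(U)=Z+\Box^{-1}\big(\Box U-L^{-1}\cE(U)\big).
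\]
By \eqref{main2}, Lemma \ref{linear} and Proposition \ref{inverse}, we can fix $r=r(K)$ so that $\Phi$ is $\frac12$-Lipschitz on $\mathcal B$. Moreover $\|\Phi(Z)-Z\|_{X^1_T}\lesssim_K\delta$. For small $\delta_0$, it follows that $\Phi$ maps $\mathcal B$ into itself and that its fixed point $U$ satisfies \eqref{close}. The identity $U=\Phi(U)$ says that $U$ has the data of $Z$ and that $\cE(U)=0$.

Finally, $\Phi(U')=Z+U'-Z'$. Thus $U-U'=\Phi(U)-\Phi(U')+Z-Z'$, which gives \eqref{lip}.
\end{proof}

\section{Proof of Theorem \ref{large}, Theorem \ref{small} and Theorem \ref{stri}}

\subsection{Proof of Theorem \ref{large}}

\emph{Step 1: scaling.} For $\lambda\ge1$ put
\[
\kappa=\min\{s-\tfrac n2,\tfrac15\},\qquad \gamma=\rho\lambda^{-\kappa},\qquad \varepsilon=\lambda^{-3}.
\]
We take $\lambda$ large, so that $\gamma\le1$. Rescale by \eqref{scale}, and let $Z$ be the free wave with the rescaled data. In this step $T=1$. We claim that, if $\gamma$ is small in terms of $R$, then \eqref{Ha} and \eqref{HZ} hold for some $a$, with $K=C_R$ and $\delta=C_R\gamma$.

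Let $g=(\nabla Z,\partial_tZ)|_{t=0}=(\nabla U_0,v_0)(\cdot/\lambda)$. Then $\|\hat g\|_{L^1}\lesssim R$, and $\|g\|_{\dot H^\sigma}\lesssim\gamma$ for $\frac n2+\kappa\le\sigma\le s$. Since $n+4\kappa<4$, the function $|\xi|^{1-\frac n2-\kappa}$ is in $L^4(|\xi|\le1)$. By H\"older's inequality,
\begin{equation}\label{low}
\big\||\xi|\hat g\big\|_{L^1(|\xi|\le1)}\lesssim\big\||\xi|\hat g\big\|_{L^{4/3}(|\xi|\le1)}\lesssim\gamma .
\end{equation}
Split $I+\nabla Z=F_*+G$, where $G$ is the part of $\nabla Z$ with $|\xi|>1$, and put $a=F_*(0)$. Lemma \ref{linear} and the $\dot H^s$ bound for $g$ give
\begin{equation}\label{high}
\|G\|_{X_T}\lesssim\gamma .
\end{equation}
In particular $\|G(0)\|_{L^\infty}\lesssim\gamma$. As $\det(a+G(0))=1$, we get $\det a\ge\frac12$ for small $\gamma$. Together with \eqref{low}, this proves \eqref{Ha}.

The difference $F_*-a$ is a superposition of the functions $(\cos(t|\xi|)-1)e^{iy\cdot\xi}$ and $\sin(t|\xi|)e^{iy\cdot\xi}$, $|\xi|\le1$, with coefficients $O(|\hat g(\xi)|)$. These functions have norm $O(|\xi|)$ in $\cM$. So $\|F_*-a\|_\cM\lesssim\gamma$ by \eqref{low}. With \eqref{high} and Lemma \ref{product}, this gives the first bound in \eqref{HZ}.

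For the second bound, note that $\cE(Z)=\Box\cD(Z)$ is a gradient with divergence $\Box\det(F_*+G)$. Hence
\[
\|\cE(Z)\|_{N^1_T}\lesssim\varepsilon\|\cD(Z)\|_{X_T}+\|\det(F_*+G)-\det F_*\|_{X_T}+\|\Box\det F_*\|_{N_T}.
\]
We know that $\|F_*\|_\cM+\|G\|_\cM\lesssim_R1$. So the first term is $\lesssim_R\varepsilon\|Z\|_{X_T}\lesssim\lambda^{\frac n2-2}\rho\le\gamma$, and the second is $\lesssim_R\gamma$ by \eqref{high}.

It remains to bound the third term. By \eqref{low} and the Hausdorff--Young inequality, each space-time derivative of $F_*$ of positive order is $O(\gamma)$ in $L^\infty_t(L^4\cap L^\infty)$. Since $\Box F_*=0$, every monomial in $\Box\det F_*$, or in one of its derivatives, contains at least two such factors. For a fixed integer $k\ge s-1$ we get
\[
\|\Box\det F_*\|_{N_T}\lesssim\|\Box\det F_*\|_{H^k((0,1)\times\R^n)}\lesssim_R\gamma^2 .
\]
The claim is proved.

\emph{Step 2: existence and Lipschitz dependence.} Fix $\lambda=\lambda(R)$ so large that Proposition \ref{contr} applies whenever $\rho\le R$. By Section \ref{reform}, it gives a solution $U$ of the rescaled problem on $[0,1]$.

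Let $U'$ and $Z'$ correspond to a second datum of norm at most $R$. All norms in this paragraph are those of $X^1_T$ with $T=1$. If $\|Z-Z'\|\le r/2$, then $\|U'-Z\|\le r$ and \eqref{lip} applies. Otherwise \eqref{close} gives
\[
\|U-U'\|\le\|Z-Z'\|+r\le3\|Z-Z'\|.
\]

Now undo the scaling and return to $\varepsilon=1$. This changes the norms by factors which depend only on $R$. We obtain solutions on $[0,T_0]$, $T_0=1/\lambda$, which are Lipschitz in the data and satisfy
\begin{equation}\label{bound}
\|U\|_{X^1_{T_0}}\le C_R\,\rho .
\end{equation}

\emph{Step 3: the energy estimate.} Write $U$ as a free wave plus $\Box^{-1}\Box U$, and apply \eqref{lin2} to $\Box U$ and $\nabla\Box U$. By \eqref{bound},
\[
\|U(t)\|_{H^{s+1}}+\|\partial_tU(t)\|_{H^s}\lesssim\big(1+C_R\,t^{\theta-\frac12}\big)\rho .
\]
Choosing $T\le T_0$ with $C_RT^{\theta-\frac12}\le1$ proves \eqref{energy}.

\emph{Step 4: uniqueness.} For every $f\in N_T$ we have $\|f\|_{N_{T'}}\to0$ as $T'\to0$. For Schwartz $f$ this follows from $\|f\|_{N_{T'}}\lesssim\|f\|_{L^2(0,T';H^{s-1})}$, and the general case follows by density.

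Let $U_1,U_2\in X_T^1$ be any two solutions with the same data, and rescale them as in Step 2. Then
\[
\|U_i-Z\|_{X^1_{T'}}\lesssim\|\Box U_i\|_{N^1_{T'}}\to0\qquad\text{as }T'\to0.
\]
The bounds \eqref{HZ} remain true on shorter intervals. So \eqref{lip} shows that $U_1=U_2$ on $[0,T']$ for small $T'$. The same argument can be restarted at any time up to which the solutions agree, since \eqref{comp} holds there. By continuity in time, they agree on the whole interval. \qed

\subsection{Proof of Theorem \ref{small}}
No scaling is needed. Take $T=\varepsilon=1$ and $a=I$, and let $Z$ be the free wave with data $(U_0,v_0)$. For $\rho\le1$, the three lemmas give
\[
\|\nabla Z\|_\cM\lesssim\|Z\|_{X^1_T}\lesssim\rho,\qquad \|\cE(Z)\|_{N^1_T}\lesssim\|\cD(Z)\|_{X^1_T}\lesssim\rho .
\]
For small $\rho$, Proposition \ref{contr} yields a solution on $[0,1]$ with $\|U\|_{X^1_T}\lesssim\rho$, which implies \eqref{energy}. Lipschitz dependence and uniqueness follow as in Steps 2 and 4. \qed

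\subsection{Proof of Theorem \ref{stri}}
Since $s>s_0(n)$, the value $\theta=\frac78$ satisfies \eqref{theta}. Carry out Steps 1 and 2 with this $\theta$ and with $\ell=w$. The spaces shrink as $\theta$ and $\ell$ increase, so by uniqueness we obtain the same solution. Now \eqref{bound} gives an extension of $U$ with
\[
\|\jp{\xi}w^sd^{7/8}\tilde U\|_{L^2}\lesssim_R\rho .
\]
Let $u$ be any second derivative of $U$ in $(t,y)$. As $1\le w/\jp{\xi}\le2d$ and $2-s<\frac14$, we have $\|\jp{\xi}^{s-1}d^{5/8}\tilde u\|_{L^2}\lesssim_R\rho$. Substitute $\tau=\sigma\pm|\xi|$ on $\{\pm\tau>0\}$. By Fourier inversion and Cauchy--Schwarz in $\sigma$,
\begin{equation}\label{super}
u(t)=\sum_\pm\int_\R e^{it\sigma}e^{\pm itD}f_{\pm,\sigma}\dd\sigma,\qquad \sum_\pm\int_\R\|f_{\pm,\sigma}\|_{H^{s-1}}\dd\sigma\lesssim_R\rho .
\end{equation}
Because $s_0(n)-1=\frac n2-\frac1q$, we can choose $q_1\in(q,\infty)$ with $s-1>\frac n2-\frac1{q_1}$. For such exponents, the Strichartz estimates \cite{KT} and Sobolev embedding give
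\[
\|e^{\pm itD}f\|_{L^{q_1}_tL^\infty_y}\lesssim\|f\|_{H^{s-1}}.
\]
By \eqref{super} and H\"older's inequality in time, $\|u\|_{L^q_{[0,T]}L^\infty}\le C_RT^{\frac1q-\frac1{q_1}}\rho$. This is at most $\rho$ when $T$ is small in terms of $R$. \qed

\end{document}
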